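\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{bigT}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\A}[1]{\mathbb A^{(#1)}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Quivers, jet bundles and quasi-homogeneous operators]{Quivers and jet bundles in the similarity classification of quasi-homogeneous operators in the Cowen-Douglas class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
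Jiang, Ji and Misra classified quasi-homogeneous operators up to similarity when the atoms are homogeneous, have multiplicity one, and have weights in arithmetic progression. We remove these three restrictions. For arbitrary weighted shift atoms with arbitrary finite multiplicities, the similarity classes are described by the representations of an explicit quiver, and quasi-similarity implies similarity. We then allow holomorphic coefficients. For atoms of Bergman type, two such operators with $n$ levels are similar if and only if a holomorphic bundle isomorphism is uniformly bounded above and below on jets of order $n-1$. The order $n-1$ is optimal, and so is the range of homogeneous weights covered. We also find a pointwise criterion for similarity to the direct sum of the atoms. As applications, we settle an extension of the similarity theorem suggested by Jiang, Ji and Misra, and we answer the question of Halmos for operators with holomorphic coefficients.
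\end{abstract}
\maketitle

\section{Introduction}

A bounded operator $T$ on a Hilbert space is in the Cowen-Douglas class $B_d(\D)$ if $T-w$ is onto and has a $d$-dimensional kernel for every $w$ in the unit disc $\D$, and these kernels span the space. The kernels form a Hermitian holomorphic vector bundle $E_T$. The derivatives of order at most $r$ of its holomorphic sections span the jet bundle $\cJ_rE_T$, whose fibre at $w$ is $\ker(T-w)^{r+1}$. Cowen and Douglas \cite{CD} showed that the restrictions of $T$ to the fibres of $\cJ_dE_T$ determine $T$ up to unitary equivalence.

Similarity is much harder to detect. Kor\'anyi and Misra \cite{KM} proved that a homogeneous operator in $B_d(\D)$ is similar to a direct sum of homogeneous operators of rank one. The latter are the adjoints of multiplication by $z$ on the spaces $\A{\lambda}$ with reproducing kernel $(1-z\bar w)^{-\lambda}$, where the \emph{weight} $\lambda$ is positive. Jiang, Ji and Misra \cite{JJM} introduced the larger class of quasi-homogeneous operators. These are upper triangular. Their diagonal entries, called atoms, are homogeneous of weights $\lambda_i=\lambda_0+i\Lambda$, and $\Lambda$ is called the valency. The other entries act on the eigenvectors $t_j(w)$ of the atoms by $S_{i,j}t_j=m_{i,j}t_i^{(j-i-1)}$. With the constants $m_{i,i+1}$ non-zero, the main theorem of \cite{JJM} is the following.

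\begin{bigT}[{\cite[Theorem 3.1]{JJM}}]
A quasi-homogeneous operator with $\Lambda\ge2$ is similar to the direct sum of its atoms. Two quasi-homogeneous operators with $\Lambda<2$, the same atoms and the same second fundamental forms (equivalently, the same $m_{i,i+1}$) are similar only if they are equal.
\end{bigT}

Three further directions are indicated in \cite{JJM}. First, the atoms may be given multiplicities; that problem is left open there. Secondly, the authors suggest that most of their results should survive when the kernels of the atoms are only asymptotic to $(1-|w|^2)^{-\lambda_i}$ on the diagonal. Finally, the constants may be replaced by holomorphic functions, and special cases of this are considered in \cite[Section 4.3]{JJM}.

We recall the closest later work. Jiang, Ji and Keshari \cite{JJK} found geometric similarity invariants for a class in which all off-diagonal entries intertwine the atoms, so that no derivatives occur. Ghara \cite{G} proved that an operator of \cite{JJM} is M\"obius bounded exactly when $\Lambda\ge2$, and studied operators of rank two with a holomorphic coefficient. Ji and Yao \cite[Lemma 3.4]{JY} classified the latter when the two weights differ by $2$. They also gave similarity criteria, in terms of cumulative matrices, for another family of triangular extensions. For shifts with invertible operator weights there is a criterion in terms of moments \cite{GKT}. On the geometric side, similarity of a contraction or hypercontraction to a backward Hardy or Bergman shift is detected by a bundle map that is bounded above and below \cite{KT,DKT}. Jet bundles appear in a sufficient condition for similarity to a backward Dirichlet shift \cite{JJKX}.

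In this paper we take up all three directions.

\begin{defn}
An \emph{atomic space} is a Hilbert space $\cH$ of holomorphic functions on $\D$ with a reproducing kernel $K$ such that, for all $w\in\D$,
\[
h(w):=K(w,w)>0,\qquad (z-w)\cH=\{f\in\cH:f(w)=0\}.
\]
The corresponding \emph{atom} is the adjoint of multiplication by $z$. It lies in $B_1(\D)$ and has the eigenvectors $t(w)=K(\cdot,\bar w)$. Put $\delta(w)=1-|w|$. We call the space, or the atom,
\begin{enumerate}
\item \emph{homogeneous} if $\cH=\A{\lambda}$ for some $\lambda>0$;
\item \emph{radial} if the monomials form an orthogonal basis, so that the atom is a backward weighted shift;
\item \emph{of Bergman type} if $h(z)\asymp h(w)$ for $|z-w|\le\delta(w)/2$, and $\cH$ consists of all holomorphic $f$ for which the area integral $\int_\D|f|^2h^{-1}\delta^{-2}\,dm$ is finite, this integral being comparable to $\|f\|^2$.
\end{enumerate}
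Every $\A{\lambda}$ is radial, and it is of Bergman type when $\lambda>1$.
\end{defn}

\begin{defn}
Let $\cH_0,\dots,\cH_{n-1}$ be atomic spaces with atoms $T_0,\dots,T_{n-1}$, and let $V_0,\dots,V_{n-1}$ be finite dimensional Hilbert spaces, some of which may be zero. A bounded operator $T$ on $\cH=\bigoplus_i\cH_i\otimes V_i$ is in the class $\cD_n$ if $T^*=z+N$, where $N$ is strictly lower triangular and
\begin{equation}\label{N}
N_{ji}=\sum_{k=0}^{j-i-1}a_{ji,k}(z)\,\partial^k,\qquad i<j.
\end{equation}
Here $\partial=d/dz$ and the $a_{ji,k}:\D\to\operatorname{Hom}(V_i,V_j)$ are holomorphic. If $N_{ji}=c_{ji}\partial^{j-i-1}$ with constant matrices $c_{ji}$, we write $T=T(c)$.
\end{defn}

The entries $S_{i,j}=N_{ji}^*$ of $T$ satisfy
\[
S_{i,j}(t_j(w)\otimes v)=\sum_kt_i^{(k)}(w)\otimes a_{ji,k}(\bar w)^*v .
\]
Thus the operators of \cite{JJM} are the $T(c)$ with $V_i=\C$, $\cH_i=\A{\lambda_0+i\Lambda}$ and $c_{ji}=\overline{m_{i,j}}$. The class considered in \cite[Section 4.3]{JJM} is also contained in $\cD_n$.

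\begin{defn}
A holomorphic bundle map $\Psi:E_{\wt T}\to E_T$ induces the map $\cJ_r\Psi:\cJ_rE_{\wt T}\to\cJ_rE_T$ which sends $\gamma^{(k)}(w)$ to $(\Psi\gamma)^{(k)}(w)$ for each holomorphic section $\gamma$ and each $k\le r$. We say that $T$ and $\wt T$ have \emph{bounded contact of order $r$} if there is an isomorphism $\Psi$ for which $\cJ_r\Psi$ and its inverse are uniformly bounded on $\D$.
\end{defn}

Our main results are as follows.
\begin{enumerate}
\item For radial atoms, every $T(c)$ is similar to a canonical model $T(\rho)$, where $\rho$ is a representation of a quiver determined by the atoms. The model is strongly irreducible exactly when $\rho$ is indecomposable. The indecomposable summands of $\rho$, together with the atoms that carry them, form a complete set of invariants for similarity and for quasi-similarity (Theorem \ref{main}).
\item Two operators in $\cD_n$ with atoms of Bergman type are similar if and only if they have bounded contact of order $n-1$. Homogeneous atoms of weight at most $1$ are covered by adding a multiplier condition (Theorem \ref{contact}).
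\item This criterion is sharp in three ways. The order $n-1$ cannot be lowered. The multiplier condition cannot be dropped for any weight in $(0,1]$. Without \eqref{N}, even bounded contact of every order does not imply similarity (Section \ref{sharp}).
\item An operator in $\cD_n$ with homogeneous or Bergman type atoms is similar to the direct sum of its atoms if and only if the norm of $T-w$ on $\ker(T-w)^n$ is $O(1-|w|)$ (Theorem \ref{split}).
\item For kernels asymptotic to $(1-|w|^2)^{-\lambda_i}$, the second half of the theorem of \cite{JJM} remains true, even with multiplicities, while the first half fails (Proposition \ref{asym}).
\end{enumerate}

Section 2 shows that all intertwiners are differential operators. Section 3 contains the canonical model, Section 4 treats holomorphic coefficients, and Section 5 gives the applications. We use the following conventions.
\begin{enumerate}
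\item[(a)] We write $M=T^*$ and $V=\bigoplus V_i$. The index $i$ is called the level, and $V_i=0$ outside the given range of levels. Objects attached to a second operator $\wt T$ carry a tilde. Adding zero levels if necessary, we may take both operators in the same class $\cD_n$.
\item[(b)] Differential operators have finite order and holomorphic coefficients, and they act on all holomorphic functions. Such an operator is \emph{bounded} if it maps $\cH$ into $\wt\cH$; by the closed graph theorem this agrees with the usual meaning. An atomic space realizes every finite jet at every point, so a differential operator is determined by its restriction to $\cH$.
\item[(c)] An operator is \emph{strongly irreducible} if it commutes with no idempotents other than $0$ and $I$. Two operators are \emph{quasi-similar} if they are intertwined in both directions by injective operators with dense range.
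\item[(d)] The letter $C$ denotes constants independent of the points of $\D$ and of the vectors being estimated.
\end{enumerate}

\section{Frames and intertwining operators}

\subsection{\sf A holomorphic frame}
We first transform $M$ into multiplication by $z$. The operator $\Gamma$ below generalizes the one used for homogeneous operators in \cite{KM} and encodes the frames of \cite{JJM}. For $D=\sum a_k\partial^k$ put $\mathcal ID=\sum\frac{a_k}{k+1}\partial^{k+1}$, so that $[\mathcal ID,z]=D$. Define a lower triangular matrix $\Gamma$, by induction on $j-i$, through
\begin{equation}\label{Gamma}
\Gamma_{jj}=I,\qquad \Gamma_{ji}=-\mathcal I\Big(\sum_{i<l\le j}\Gamma_{jl}N_{li}\Big),\quad i<j.
\end{equation}

\begin{lem}\label{frame}
Let $T\in\cD_n$. Then $\Gamma M=z\Gamma$, and the $(j,i)$ entries of $\Gamma$ and $\Gamma^{-1}$ are differential operators of order at most $j-i$. Moreover $T\in B_{\dim V}(\D)$, and the formula
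\[
\langle f,\gamma_v(\bar w)\rangle=\langle(\Gamma f)(w),v\rangle,\qquad f\in\cH,\ v\in V,
\]
defines a holomorphic trivialization $v\mapsto\gamma_v$ of $E_T$.
\end{lem}

\begin{proof}
By \eqref{Gamma} we have $[\Gamma,z]=-\Gamma N$, which is the first assertion. The bound on the orders follows by induction for $\Gamma$, and then for $\Gamma^{-1}=\sum_{k<n}(I-\Gamma)^k$.

The operator $M-w$ is triangular with injective Fredholm diagonal entries. It is therefore injective and Fredholm of index $-\dim V$. So $T-\bar w$ is onto, with a kernel of dimension $\dim V$. Since $\Gamma M=z\Gamma$, each $\gamma_v(\bar w)$ lies in this kernel. Choosing $f_0,f_1,\dots$ in turn, we see that $f\mapsto(\Gamma f)(w)$ maps $\cH$ onto $V$. Hence $v\mapsto\gamma_v(\bar w)$ is injective. Finally, the vectors $\gamma_v(\bar w)$ span $\cH$ because $\Gamma$ is injective.
\end{proof}

\subsection{\sf Intertwining operators}
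Let $T,\wt T\in\cD_n$. Holomorphic bundle maps $\Psi:E_{\wt T}\to E_T$ correspond to holomorphic functions $\Phi:\D\to\operatorname{Hom}(V,\wt V)$ by the rule $\Psi\wt\gamma_v(\bar w)=\gamma_{\Phi(w)^*v}(\bar w)$. Put
\[
X_\Phi=\wt\Gamma^{-1}\Phi\,\Gamma .
\]
This is a differential operator with $X_\Phi M=\wt MX_\Phi$. The assignment $\Phi\mapsto X_\Phi$ is injective and respects composition. A rank two precedent for the next lemma is \cite[Lemma 3.7]{G}.

\begin{lem}\label{int}
The bundle map $\Psi$ extends to a bounded operator if and only if $X_\Phi$ is bounded. If $X$ is a bounded operator or a differential operator and $XM=\wt MX$, then $X=X_\Phi$ for some $\Phi$.
\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{dual0}
\langle f,\Psi\wt\gamma_v(\bar w)\rangle=\langle(\Phi\Gamma f)(w),v\rangle=\langle(\wt\Gamma X_\Phi f)(w),v\rangle .
\end{equation}
So the adjoint of a bounded operator $X:\cH\to\wt\cH$ extends $\Psi$ if and only if $X=X_\Phi$. If $X$ is bounded and $XM=\wt MX$, then $X^*$ restricts to a holomorphic bundle map $E_{\wt T}\to E_T$. If $X$ is a differential operator, then $\wt\Gamma X\Gamma^{-1}$ commutes with $z$ and so has order zero.
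\end{proof}

\subsection{\sf Boundedness}
Between radial spaces, the orders of bounded differential operators are easy to determine.

\begin{lem}\label{order}
Let $\mathcal K$ and $\wt{\mathcal K}$ be radial atomic spaces in which $z^p$ has norms $\beta(p)$ and $\wt\beta(p)$. For an integer $m\ge0$ the following are equivalent.
\begin{enumerate}
\item Some non-zero differential operator of order exactly $m$ maps $\mathcal K$ into $\wt{\mathcal K}$.
\item $\sup_{p\ge1}p^m\wt\beta(p)/\beta(p)<\infty$.
\item $\partial^k\mathcal K\subseteq\wt{\mathcal K}$ for $0\le k\le m$.
\end{enumerate}
For $\mathcal K=\A{\lambda}$ and $\wt{\mathcal K}=\A{\mu}$ these hold if and only if $2m\le\mu-\lambda$.
\end{lem}

\begin{proof}
Multiplication by $z$ is bounded and bounded below, so $\wt\beta(p+1)\asymp\wt\beta(p)$. Hence (2) implies (3), and clearly (3) implies (1).

Let $D=\sum_{k\le m}a_k\partial^k$ be bounded, and choose a non-zero Taylor coefficient $\hat a_m(q)$ of $a_m$. For $p\ge m$, the coefficient of $z^{p-m+q}$ in $Dz^p$ is
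\[
\sum_{k\le m}\hat a_k(q-m+k)\,p(p-1)\cdots(p-k+1),
\]
where Taylor coefficients of negative index are zero. This is a polynomial in $p$ of degree exactly $m$. Thus $p^m\wt\beta(p-m+q)\le C\beta(p)$ for large $p$, which gives (2). The last assertion follows from $\|z^p\|^2_{\A{\lambda}}\asymp(p+1)^{1-\lambda}$.
\end{proof}

\section{Canonical model under similarity}

All atoms in this section are radial. For $i<j$ we write
\begin{align*}
i\prec j&\quad\text{if }\ \partial^{j-i}\cH_i\subseteq\cH_j,\\
i\to j&\quad\text{if }\ \partial^{j-i-1}\cH_i\subseteq\cH_j\ \text{ and }\ i\not\prec j .
\end{align*}
Let $Q$ be the quiver with vertices $0,\dots,n-1$ and these arrows. By Lemma \ref{order} it can be read off from the norms of the monomials. For homogeneous atoms of arbitrary weights,
\begin{equation}\label{arrows}
i\to j\iff 2(j-i)-2\le\lambda_j-\lambda_i<2(j-i).
\end{equation}

A representation $\rho$ of $Q$ consists of finite dimensional spaces $V_i$ and linear maps $\rho_{ji}:V_i\to V_j$ with $\rho_{ji}=0$ unless $i\to j$. A morphism $\rho\to\wt\rho$ is a family $A_i:V_i\to\wt V_i$ with $A_j\rho_{ji}=\wt\rho_{ji}A_i$. Every representation defines a bounded operator $T(\rho)$, whose similarity class does not depend on the inner products chosen on the $V_i$.

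Now let $\wt\rho$ be a representation of the quiver of a second list of radial atoms. We call $\wt\rho$ a \emph{translate} of $\rho$ if there are an integer $s$ and isomorphisms $A_i:V_i\to\wt V_{i+s}$, $i\in\mathbb Z$, such that $A_j\rho_{ji}=\wt\rho_{j+s,i+s}A_i$, and $\cH_i=\wt\cH_{i+s}$ as sets whenever $V_i\neq0$.

\begin{thm}\label{main}
Let the atoms be radial, with arbitrary finite multiplicities.
\begin{enumerate}
\item Every $T(c)$ is similar to $T(\rho)$, where the representation $\rho$ of $Q$ is obtained from $c$ by the recursion \eqref{rec}.
\item $T(\rho)$ is strongly irreducible if and only if $\rho$ is indecomposable.
\item For $T(\rho)$ and $T(\wt\rho)$, possibly with different atoms, the following are equivalent:
\begin{enumerate}
\item they are similar;
\item they are quasi-similar;
\item the summands in decompositions of $\rho$ and $\wt\rho$ into indecomposables can be paired off so that paired summands are translates of each other.
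\end{enumerate}
\end{enumerate}
In particular, if the $\cH_i$ are fixed and pairwise distinct as sets, then the similarity classes of the operators $T(c)$ correspond bijectively to the isomorphism classes of representations of $Q$.
\end{thm}

The abstract uniqueness of strongly irreducible decompositions in the Cowen-Douglas class is due to Jiang, Guo and Ji \cite{JGJ}. Theorem \ref{main} identifies the summands and decides when two of them are similar. A different connection between strongly irreducible operators and quivers, through infinite dimensional representations, was studied by Enomoto and Watatani \cite{EW}.

\subsection{\sf The Key Lemma}
In this subsection $T$ and $\wt T$ are any operators in $\cD_n$ whose coefficients in \eqref{N} are constant. Then $\Gamma^{\pm1}$ and $\wt\Gamma^{\pm1}$ have constant coefficients too.

Call a differential operator $X$ \emph{admissible} if $\partial^m\cH_i\subseteq\wt\cH_j$ whenever $X_{ji}$ is non-zero of order $m$. By Lemma \ref{order}, admissibility just says that, in each block, the coefficients above a certain order vanish. It is preserved by sums and products. Bounded differential operators are admissible, and admissible operators with constant coefficients are bounded. Put
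\[
W(T,\wt T)=\{A\in\operatorname{Hom}(V,\wt V):X_A\text{ is bounded}\}.
\]

\begin{lem}\label{key}
If $X_\Phi$ is admissible, in particular if it is bounded, then $\Phi(0)\in W(T,\wt T)$. If $T$ and $\wt T$ are quasi-similar, then some $A\in W(T,\wt T)$ has an inverse in $W(\wt T,T)$, and so $T$ and $\wt T$ are similar.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the vector space of those $\Phi$ for which $X_\Phi$ is admissible. Since $\partial$ commutes with $\Gamma$ and $\wt\Gamma$,
\[
X_{\Phi'}=[\partial,X_\Phi],\qquad X_{z\Phi}=\wt MX_\Phi .
\]
Taking the commutator with $\partial$ does not raise orders, and $\wt M$ is admissible. So $\mathcal M$ is closed under differentiation and under multiplication by $z$. If $\Phi\in\mathcal M$, it follows that
\[
\Phi_L(z)=\sum_{k=0}^L\frac{(-z)^k}{k!}\,\Phi^{(k)}(z)
\]
belongs to $\mathcal M$ for every $L$. By Taylor's theorem and the Cauchy estimates, $\Phi_L$ converges to the constant $\Phi(0)$ locally uniformly on $|z|<1/2$. Hence the coefficients of $X_{\Phi_L}$ converge there to those of $X_{\Phi(0)}$, which are constant. Thus $X_{\Phi(0)}$ is admissible, and therefore bounded.

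If $X_\Phi$ is bounded with dense range, then $\Phi(0)$ is onto, because $(\wt\Gamma X_\Phi f)(0)=\Phi(0)(\Gamma f)(0)$. So quasi-similarity provides surjective, hence bijective, maps $A\in W(T,\wt T)$ and $B\in W(\wt T,T)$. As $(BA)^{-1}$ is a polynomial in $BA$, we get $A^{-1}=(BA)^{-1}B\in W(\wt T,T)$.
\end{proof}

\subsection{\sf Reduction to the quiver}
For a block matrix $G$ with $G_{ji}=0$ whenever $j-i<s$, let $G[s]$ be the differential operator with blocks $G_{ji}\partial^{j-i-s}$. Then $G[s]G'[s']=(GG')[s+s']$ and $T(c)^*=z+c[1]$. If $G$ is lower triangular, the $(j,i)$ block of $G[0]z-zG[0]$ is $(j-i)G_{ji}\partial^{j-i-1}$. Therefore $G[0]\,T(c)^*=T(\wt c)^*\,G[0]$ if and only if
\begin{equation}\label{matrix}
(j-i)G_{ji}=(\wt c\,G-Gc)_{ji},\qquad i<j .
\end{equation}

\begin{lem}\label{reduce}
Given $T(c)$, define $\rho_{ji}$ and $U_{ji}$ for $i<j$, by induction on $j-i$, through
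\begin{equation}\label{rec}
\rho_{ji}-(j-i)U_{ji}=c_{ji}+\sum_{i<l<j}\big(U_{jl}c_{li}-\rho_{jl}U_{li}\big),
\end{equation}
where $\rho_{ji}=0$ if $i\prec j$ and $U_{ji}=0$ otherwise. Then $\rho$ is a representation of $Q$, and $T(c)$ is similar to $T(\rho)$.
\end{lem}

\begin{proof}
Let $G=I+U$, with $U$ strictly lower triangular. Then $G[0]$ is bounded and unipotent, hence invertible on $\cH$. Equation \eqref{rec} is \eqref{matrix} with $\wt c=\rho$. So $z+\rho[1]=G[0]\,T(c)^*\,G[0]^{-1}$ is bounded. Consequently $\rho_{ji}\ne0$ implies $\partial^{j-i-1}\cH_i\subseteq\cH_j$, and thus $i\to j$.
\end{proof}

Say that $A:V\to\wt V$ has \emph{degree} $s$ if $AV_i\subseteq\wt V_{i+s}$ for all $i$.

\begin{lem}\label{graded}
Let $W=W(T(\rho),T(\wt\rho))$, and let $W_s$ be the set of its elements of degree $s$.
\begin{enumerate}
\item $W=\bigoplus_sW_s$.
\item If $A\in W_0$, then $X_A=G[0]$ for a lower triangular matrix $G$ with diagonal part $A$.
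\item Suppose that $\cH_i=\wt\cH_i$ as sets whenever $V_i$ or $\wt V_i$ is non-zero. Then $W_0$ is the space of morphisms $\rho\to\wt\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Gamma}, $\Gamma=g[0]$ and $\wt\Gamma=\wt g[0]$ for unipotent lower triangular matrices $g$ and $\wt g$. Write $A=\sum_sA^{(s)}$ with $A^{(s)}$ of degree $s$. Since $A^{(s)}=A^{(s)}[s]$,
\[
X_A=\sum_s(\wt g^{-1}A^{(s)}g)[s].
\]
In any given block, different values of $s$ contribute different powers of $\partial$. So $X_A$ is admissible if and only if each summand is. This proves (1), and the formula also proves (2).

For (3), let $A\in W_0$ and write $G=A+U$ as in (2). Suppose $U\ne0$, and choose $U_{ji}\neq0$ with $j-i$ minimal. Since $G[0]$ is bounded, $i\prec j$, and so $\rho_{ji}=0$ and $\wt\rho_{ji}=0$. Now \eqref{matrix} gives
\[
(j-i)U_{ji}=\sum_{i<l<j}\big(\wt\rho_{jl}U_{li}-U_{jl}\rho_{li}\big)=0,
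\]
a contradiction. Hence $U=0$, and \eqref{matrix} says that $\wt\rho A=A\rho$. Conversely, if $A$ is a morphism, then \eqref{Gamma} gives $A\Gamma=\wt\Gamma A$ by induction. So $X_A=A$, which is bounded.
\end{proof}

\subsection{\sf Strong irreducibility}
The treatment of degrees in the next lemma, and in the proof that follows it, is an instance of an argument of Gordon and Green \cite{GG} for graded modules.

\begin{lem}\label{local}
If $\rho$ is indecomposable, then $W=W(T(\rho),T(\rho))$ is a local algebra and $T(\rho)$ is strongly irreducible.
\end{lem}

\begin{proof}
By Lemma \ref{graded} and Fitting's lemma, $W_0=\operatorname{End}(\rho)=\C I\oplus\mathfrak n$, where the ideal $\mathfrak n$ consists of the singular elements of $W_0$, all of which are nilpotent. Elements of $W_s$ with $s\ne0$ are nilpotent matrices, so $W_sW_{-s}\subseteq\mathfrak n$. Hence
\[
\mathfrak m=\mathfrak n\oplus\bigoplus_{s\neq0}W_s
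\]
is an ideal of codimension one in $W$. The trace vanishes on $\mathfrak m$, and so on all positive powers of its elements. These elements are therefore nilpotent, and $W$ is local.

An idempotent commuting with $T(\rho)^*$ has the form $X_\Phi$ with $\Phi^2=\Phi$. By Lemma \ref{key}, $\Phi(0)$ is an idempotent in $W$, so it is $0$ or $I$. The rank of $\Phi(z)$ is constant. Hence $\Phi\equiv0$ or $\Phi\equiv I$.
\end{proof}

\subsection{\sf Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) is Lemma \ref{reduce}. A non-trivial idempotent endomorphism of $\rho$ is a non-trivial idempotent commuting with $T(\rho)^*$. Together with Lemma \ref{local}, this proves (2).

In (3), it is clear that (a) implies (b). If (c) holds, the constant maps $A_i$ give a similarity between each pair of summands, and (a) follows.

Assume (b). Consider the category whose objects are the operators in $\bigcup_n\cD_n$ with radial atoms and constant coefficients, and whose morphism spaces are the $W(T,\wt T)$. It is additive, direct sums being formed by concatenating the lists of levels. By Lemma \ref{key}, $T(\rho)$ and $T(\wt\rho)$ are isomorphic in this category. By Lemmas \ref{graded} and \ref{local}, the decompositions of $\rho$ and $\wt\rho$ split them into objects with local endomorphism rings. The Krull-Remak-Schmidt theorem \cite[Theorem 4.2]{Kr} states that, in an additive category, two finite decompositions of an object into objects with local endomorphism rings agree up to order and isomorphism. So we may assume that $\rho$ and $\wt\rho$ are indecomposable.

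Let $A=\sum A^{(s)}$ be an isomorphism from $T(\rho)$ to $T(\wt\rho)$ in the category, with inverse $B=\sum B^{(s)}$. Then $I=\sum_sB^{(-s)}A^{(s)}$ in the local algebra $\operatorname{End}(\rho)$, so one of these terms is invertible. Since $\dim V=\dim\wt V$, the corresponding $A^{(s)}$ is an isomorphism in the category, with inverse $(B^{(-s)}A^{(s)})^{-1}B^{(-s)}$. All our definitions involve only differences of levels, so we may renumber the levels of $\wt\rho$ to make $s=0$. By Lemma \ref{graded}(2), the diagonal blocks of $X_{A^{(0)}}$ and of its inverse are constant invertible matrices. As these blocks are bounded, $\cH_i=\wt\cH_i$ whenever $V_i\ne0$. By Lemma \ref{graded}(3), $A^{(0)}$ is an isomorphism of representations. This proves (c).

For the last assertion, note that if the two lists of spaces coincide and their members are pairwise distinct, then only $s=0$ can occur.
\end{proof}

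\section{Holomorphic coefficients}

The coefficients in \eqref{N} are now arbitrary holomorphic functions. Throughout this section, the atoms are either all of Bergman type or all homogeneous.

\begin{thm}\label{contact}
Let $T,\wt T\in\cD_n$, and let $\Psi:E_{\wt T}\to E_T$ be the holomorphic bundle map corresponding to $\Phi$.
\begin{enumerate}
\item If the atoms are of Bergman type, then $\Psi$ extends to a bounded operator if and only if $\cJ_{n-1}\Psi$ is uniformly bounded. Hence $T$ and $\wt T$ are similar if and only if they have bounded contact of order $n-1$.
\item If the atoms are homogeneous of arbitrary weights, then $\Psi$ extends to a bounded operator if and only if $\cJ_{n-1}\Psi$ is uniformly bounded and, for all $i,j$ with $\lambda_i\le1$, the coefficient of order zero in $(X_\Phi)_{ji}$ multiplies $\cH_i\otimes V_i$ into $\wt\cH_j\otimes\wt V_j$.
\item If the atoms are homogeneous of arbitrary weights and the coefficients are constant, then $T$ and $\wt T$ are similar if and only if they have bounded contact of order $n-1$.
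\end{enumerate}
\end{thm}

Similarity to the direct sum of the atoms can be tested without a bundle map. Put $\varphi_w(z)=(z-w)/(1-\bar wz)$. An operator $T$ with spectrum in $\overline\D$ is \emph{M\"obius bounded} if $\sup_w\|\varphi_w(T)\|<\infty$.

\begin{thm}\label{split}
Let $T\in\cD_n$ have atoms of Bergman type, or homogeneous atoms of arbitrary weights. The following are equivalent.
\begin{enumerate}
\item $T$ is similar to $\bigoplus_iT_i\otimes I_{V_i}$.
\item $T$ is M\"obius bounded.
\item $\|(T-w)|_{\ker(T-w)^n}\|\le C\delta(w)$ for $w\in\D$.
\item $\|S_{i,j}(t_j(w)\otimes v)\|\le C\delta(w)\,\|t_j(w)\otimes v\|$ for $i<j$, $v\in V_j$ and $w\in\D$.
\end{enumerate}
\end{thm}

For the operators of \cite{JJM}, condition (4) reduces to $\Lambda\ge2$, and the equivalence of (1) and (2) is contained in \cite[Theorem 4.8]{G} combined with \cite{JJM}. In rank two, with weights differing by $2$, the equivalence of (1) and (4) is contained in \cite[Theorem 3.7]{JY}.

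\subsection{\sf Estimates for jets}
Both kinds of atomic space have the following two properties. First, $h(z)\asymp h(w)$ on the disc $|z-w|\le\delta(w)/2$. Secondly, the functions $\varphi_w$ are uniformly bounded multipliers. For spaces of Bergman type the latter is clear from the norm. On $\A{\lambda}$, multiplication by $\varphi_w$ is unitarily equivalent to multiplication by $z$. For $f$ holomorphic near $w$, put
\[
|f|_{m,w}=h(w)^{-1/2}\sum_{k=0}^m\delta(w)^k|f^{(k)}(w)|.
\]

\begin{lem}\label{jets}
Let $\mathcal K$ be a homogeneous or Bergman type atomic space, and fix $m\ge0$.
\begin{enumerate}
\item If $u$ is holomorphic and $|u|\le h^{1/2}$ on $\D$, then $|u|_{m,w}\le C$. In particular $|f|_{m,w}\le C\|f\|$ for $f\in\mathcal K$.
\item If $u$ is holomorphic near $w$, then some $f\in\mathcal K$ with $\|f\|\le C|u|_{m,w}$ has the same $m$-jet at $w$ as $u$.
\item If $\mathcal K$ is of Bergman type, then $\int_\D|f|_{m,w}^2\,\delta(w)^{-2}\,dm(w)\le C\|f\|^2$.
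\end{enumerate}
\end{lem}

\begin{proof}
The Cauchy estimates in their area form give
\[
|u|^2_{m,w}\le C\int_{|z-w|<\delta(w)/2}|u|^2h^{-1}\delta^{-2}\,dm .
\]
This proves (1). It also proves (3), by Fubini's theorem, because the set $\{w:|z-w|<\delta(w)/2\}$ has uniformly bounded measure with respect to $\delta^{-2}dm$.

For (2), the functions $f_k=\varphi_w^k\,K(\cdot,w)\,h(w)^{-1/2}$, $0\le k\le m$, have uniformly bounded norms. The matrix $\big(h(w)^{-1/2}\delta(w)^lf_k^{(l)}(w)\big)_{l,k=0}^m$ is triangular. Its entries are bounded by (1), and its diagonal entries are $k!(1+|w|)^{-k}$. So its inverse is uniformly bounded, and a linear combination of the $f_k$ has the required properties.
\end{proof}

We apply this lemma to vector valued functions one component at a time. Let $\Sigma^s$ be the class of differential operators $X$, with $X_{ji}=\sum_kx_{ji,k}\partial^k$, such that
\[
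\|x_{ji,k}(w)\|\le C\,\delta(w)^{k+s}\big(\wt h_j(w)/h_i(w)\big)^{1/2}.
\]
By the Cauchy estimates, each differentiation of a coefficient costs a factor $\delta^{-1}$. So the Leibniz rule gives $\Sigma^s\Sigma^{s'}\subseteq\Sigma^{s+s'}$. Clearly $\mathcal I\Sigma^1\subseteq\Sigma^0$. Moreover,
\begin{equation}\label{test}
X\in\Sigma^s\iff\|(Xf)_j(w)\|\le C\delta(w)^s\,\wt h_j(w)^{1/2}\|f\|\quad\text{for all }f\in\cH,\ w,\ j.
\end{equation}
The forward implication is Lemma \ref{jets}(1). For the converse, use Lemma \ref{jets}(2) to choose $f$ with a single non-zero component, whose jet at $w$ has a single non-zero entry.

\begin{lem}\label{bdd}
Let $X\in\Sigma^0$. If the atoms are of Bergman type, then $X$ is bounded. If they are homogeneous, then every term $x_{ji,k}\partial^k$ with $k\ge1$ or $\lambda_i>1$ is bounded.
\end{lem}

\begin{proof}
If $X$ has order $m$, then $\wt h_j(w)^{-1/2}\|(Xf)_j(w)\|\le C\sum_i|f_i|_{m,w}$. So the first assertion follows from Lemma \ref{jets}(3).

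For the second, put $\nu=\lambda_i+2k>1$ and $\mu=\wt\lambda_j$. Then $\partial^k$ maps $\A{\lambda_i}$ into $\A{\nu}$, and $\|x_{ji,k}\|\le C\delta^{(\nu-\mu)/2}$. If $\mu<\nu$, then $x_{ji,k}=0$ by the maximum principle. Otherwise both $\A{\nu}$ and $\A{\mu}$ are of Bergman type, and the first assertion applies to multiplication by $x_{ji,k}$.
\end{proof}

Next we express $\cJ_r\Psi$ in terms of $X_\Phi$. For $x=\sum_{k\le r}\wt\gamma_{v_k}^{(k)}(\bar w)\in\cJ_rE_{\wt T}(\bar w)$ and any holomorphic $g:\D\to\wt V$, put
\[
\ell_x(g)=\sum_{k\le r}\langle(\wt\Gamma g)^{(k)}(w),v_k\rangle .
\]
This depends only on the $(r+n-1)$-jet of $g$ at $w$. Differentiating the formula of Lemma \ref{frame} and \eqref{dual0}, we obtain
\begin{equation}\label{dual}
\langle g,x\rangle=\ell_x(g)\quad(g\in\wt\cH),\qquad
\langle f,(\cJ_r\Psi)x\rangle=\ell_x(X_\Phi f)\quad(f\in\cH).
\end{equation}

\begin{lem}\label{sigma}
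If $X_\Phi\in\Sigma^0$, then $\cJ_r\Psi$ is uniformly bounded for each $r$. If $\cJ_{n-1}\Psi$ is uniformly bounded, then $X_\Phi\in\Sigma^0$.
\end{lem}

\begin{proof}
Let $X_\Phi\in\Sigma^0$ and $f\in\cH$. By \eqref{test} and parts (1) and (2) of Lemma \ref{jets}, some $g\in\wt\cH$ with $\|g\|\le C\|f\|$ has the same $(r+n-1)$-jet at $w$ as $X_\Phi f$. By \eqref{dual},
\[
|\langle f,(\cJ_r\Psi)x\rangle|=|\langle g,x\rangle|\le C\|f\|\,\|x\| .
\]

For the second assertion, fix $v\in\wt V_j$. Since $\wt\Gamma^{-1}$ has order at most $n-1$, the functional $g\mapsto\langle g_j(w),v\rangle$ is a linear function of the $(n-1)$-jet of $\wt\Gamma g$ at $w$. So it equals $\ell_x$ for some $x\in\cJ_{n-1}E_{\wt T}(\bar w)$. By \eqref{dual} we must have $x=\wt t_j(\bar w)\otimes v$. In particular,
\begin{equation}\label{atomjet}
\wt t_j(\bar w)\otimes v\in\ker(\wt T-\bar w)^n .
\end{equation}
Now $|\langle(X_\Phi f)_j(w),v\rangle|=|\langle f,(\cJ_{n-1}\Psi)x\rangle|\le C\|f\|\,\wt h_j(w)^{1/2}\|v\|$, and \eqref{test} applies.
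\end{proof}

\subsection{\sf Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{contact}]
A bounded extension of $\Psi$ restricts to $\cJ_r\Psi$ on each jet bundle, so uniform boundedness of $\cJ_{n-1}\Psi$ is necessary. If it holds, then $X_\Phi\in\Sigma^0$ by Lemma \ref{sigma}.

In case (1), $X_\Phi$ is then bounded by Lemma \ref{bdd}, and $\Psi$ extends by Lemma \ref{int}. Applying this to an isomorphism and to its inverse gives the criterion for similarity. In case (2), Lemma \ref{bdd} shows that all terms of $X_\Phi$ other than those named in the statement are bounded. So $X_\Phi$ is bounded exactly when the named terms are.

In case (3), bounded contact gives $X_\Phi,X_{\Phi^{-1}}\in\Sigma^0$. By the maximum principle, $x_{ji,k}=0$ whenever $2k>\wt\lambda_j-\lambda_i$. So $X_\Phi$ is admissible, and so is $X_{\Phi^{-1}}$ for the same reason. By Lemma \ref{key}, $X_{\Phi(0)}$ and its inverse are bounded.
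\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
The atoms are M\"obius bounded, so (1) implies (2).

Assume (2), and let $B$ be the restriction of $\varphi_w(T)$ to $\ker(T-w)^n$. Then $B^n=0$. The identity $z-w=(1-|w|^2)\varphi_w/(1+\bar w\varphi_w)$ shows that, on this subspace,
\[
T-w=(1-|w|^2)\sum_{k=1}^{n-1}(-\bar w)^{k-1}B^k .
\]
This gives (3).

The vector $(T-w)(t_j(w)\otimes v)$ is the orthogonal sum of the vectors $S_{i,j}(t_j(w)\otimes v)$, $i<j$. So (3) implies (4), by \eqref{atomjet} applied to $T$.

Assume (4). Since $\langle(N_{ji}f_i)(w),v\rangle=\langle f_i,S_{i,j}(t_j(\bar w)\otimes v)\rangle$, we have $N\in\Sigma^1$ by \eqref{test}. Induction in \eqref{Gamma} now gives $\Gamma\in\Sigma^0$. The off-diagonal entries of $\Gamma$ have no terms of order zero, so $\Gamma$ is bounded on $\cH$ by Lemma \ref{bdd}, for either kind of atom. Being unipotent, it is invertible. As $\Gamma M=z\Gamma$, (1) follows.
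\end{proof}

\subsection{\sf Sharpness}\label{sharp}
All atoms in the following three examples are homogeneous and have multiplicity one.

\begin{ex}[The order $n-1$ cannot be lowered]
Let $n\ge2$, and let $\wt T$ be the direct sum of the atoms of weights $2,4,\dots,2n$. Let $T=T(c)$ have the same weights, except that the last is $2n-1$, and let its only non-zero coefficient be $c_{n-1,0}=1-n$. By \eqref{arrows}, $0\to n-1$ is an arrow. So $T$ is not similar to $\wt T$, by Theorem \ref{main}.

Take $\Phi=I$. Then $X_\Phi=\Gamma$, whose only non-zero off-diagonal entry is $\Gamma_{n-1,0}=\partial^{n-1}$. It maps $\cH$ into $\wt\cH$, so $\cJ_{n-2}\Psi$ is uniformly bounded. Given $g\in\wt\cH$ and $w\in\D$, use Lemma \ref{jets} to choose $f_0\in\A{2}$ with
\[
f_0^{(k)}(w)=g_0^{(k)}(w),\qquad f_0^{(n-1+k)}(w)=g_{n-1}^{(k)}(w),\qquad0\le k\le n-2 .
\]
Since $h_0^{-1/2}\delta^{n-1}\asymp\wt h_{n-1}^{-1/2}$, this can be done with $\|f_0\|\le C\|g\|$. Put $f=(f_0,g_1,\dots,g_{n-2},0)$. Then $\Gamma f$ and $g$ have the same $(n-2)$-jet at $w$. By \eqref{dual}, $\langle g,x\rangle=\langle f,(\cJ_{n-2}\Psi)x\rangle$, and hence $\|x\|\le C\|(\cJ_{n-2}\Psi)x\|$. Thus $T$ and $\wt T$ have bounded contact of order $n-2$.
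\end{ex}

\begin{ex}[The multiplier condition is needed for every weight $\lambda\le1$]
Take the weights $\lambda,\frac32,2$ with $0<\lambda\le1$, and let $a(z)=\sum_{p\ge0}2^{p/4}z^{2^p}$. Then $|a|\le C\delta^{-1/4}$ and $a\notin\A{3/2}$. Integration over circles shows that $a$ multiplies the Hardy space, and hence $\A{\lambda}$, into $\A{2}$. Define $T,\wt T\in\cD_3$ by
\[
N_{21}=\wt N_{21}=1,\qquad N_{20}=a,
\]
all other entries being zero. Let $X$ be the identity matrix with the additional entry $X_{10}=a$. Then $XM=\wt MX$ and $X^{\pm1}\in\Sigma^0$. By Lemmas \ref{int} and \ref{sigma}, $T$ and $\wt T$ have bounded contact of every order.

Suppose that $Z$ is bounded and invertible and $ZM=\wt MZ$. The weights are strictly increasing and differ by less than $2$. So, by Lemmas \ref{int} and \ref{order}, $Z^{\pm1}$ are lower triangular of order zero. In particular $1/Z_{22}$ is a bounded function. The $(2,0)$ entry of the intertwining relation reads $Z_{22}a=Z_{10}$, and $Z_{10}\in\A{3/2}$ because $1\in\A{\lambda}$. This forces $a\in\A{3/2}$, a contradiction.
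\end{ex}

For the last example, and for later use, put
\begin{equation}\label{y}
\tau(k)=\max_{p\ge1}\big(1-2^{-p}|k-4^p|\big)_+,\qquad y_k=\tau(k)\log(k+1).
\end{equation}
Then $y_{k+1}-y_k\to0$, and only $O(\sqrt L)$ of the numbers $y_0,\dots,y_L$ are non-zero.

\begin{ex}[The criterion fails for general off-diagonal entries]
Define $Y$ on holomorphic functions by $Yz^k=y_kz^k$. The commutator $[Y,z]$ is bounded on $\A{2}$. On $\A{2}\oplus\A{2}$ let
\[
M=\begin{pmatrix}z&0\\ {[Y,z]}&z\end{pmatrix},\qquad \wt M=\begin{pmatrix}z&0\\0&z\end{pmatrix},\qquad\Gamma=\begin{pmatrix}I&0\\-Y&I\end{pmatrix}.
\]
Then $\Gamma M=z\Gamma$. As in Lemma \ref{frame}, $T=M^*$ lies in $B_2(\D)$ and $\Gamma$ provides a frame. Formula \eqref{dual} holds with $\Phi=I$ and $X_\Phi=\Gamma$. Since $\sum_{k\le L}(k+1)y_k^2=O(L^2)$,
\[
|(Yf_0)(w)|^2\le\|f_0\|^2\sum_k(k+1)y_k^2|w|^{2k}\le C\delta(w)^{-2}\|f_0\|^2 .
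\]
Fix $r$. By Lemma \ref{jets}, some $u\in\A{2}$ with $\|u\|\le C\|f_0\|$ has the same $r$-jet at $w$ as $Yf_0$. Then $\Gamma(f_0,f_1)$ has the same $r$-jet as $(f_0,f_1-u)$, and $(f_0,f_1)$ has the same $r$-jet as $\Gamma(f_0,f_1+u)$. By \eqref{dual}, $\cJ_r\Psi$ is uniformly bounded above and below. So $T$ and $\wt T$ have bounded contact of every order.

However, the corner entry of $M^q$ sends $z^k$ to $(y_{k+q}-y_k)z^{k+q}$. Taking $k=4^p$ and $q=2^p$, we see that $M$ is not power bounded. Hence it is not similar to the contraction $\wt M$.
\end{ex}

\section{Applications}

We give three applications. The first makes Theorem \ref{main} explicit for homogeneous atoms, the second concerns kernels that are only asymptotically homogeneous, and the third concerns the question of Halmos.

\subsection{\sf Multiplicities and unequal gaps}
The following corollary solves the multiplicity problem of \cite{JJM}.

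\begin{cor}\label{mult}
Let $\cH_i=\A{\lambda_0+i\Lambda}$, $0\le i\le n-1$, with $\Lambda>0$, and let the multiplicities be arbitrary.
\begin{enumerate}
\item If $\Lambda\ge2$, every $T(c)$ is similar to $\bigoplus_iT_i\otimes I_{V_i}$.
\item If $\Lambda<2$, then $T(c)$ and $T(\wt c)$ are similar if and only if $\wt c_{ji}=A_jc_{ji}A_i^{-1}$ for some isomorphisms $A_i:V_i\to\wt V_i$.
\item If $\Lambda<1$, the strongly irreducible operators $T(c)$ form exactly $n(n+1)/2$ similarity classes.
\item If $1\le\Lambda<2$, the classification contains that of a single matrix up to similarity when $n\ge3$, and that of a pair of matrices up to simultaneous similarity when $n\ge4$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\Lambda\ge2$, the quiver has no arrows. If $\Lambda<2$, the relation $\prec$ is empty, so $\rho=c$, and $i\to j$ exactly when $1\le j-i\le2/(2-\Lambda)$. This gives (1) and (2).

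If $\Lambda<1$, the quiver is $0\to1\to\dots\to n-1$. By Gabriel's theorem \cite{Ga}, its indecomposable representations correspond to the non-empty intervals of vertices. This gives (3).

For (4), give the first three or four levels equal multiplicities and the others multiplicity zero. Take $c_{i+1,i}=I$ on these levels, let $c_{20}$ (and $c_{31}$) be arbitrary, and put the remaining coefficients equal to zero. The relations in (2) then force the $A_i$ to coincide.
\end{proof}

If $V_i=\wt V_i=\C$ and $c_{i+1,i}=\wt c_{i+1,i}\ne0$, the $A_i$ in (2) are equal scalars, so $c=\wt c$. This recovers the theorem of \cite{JJM}.

More generally, suppose that $V_i=\C$ and the weights are distinct, but otherwise arbitrary. Join $i$ and $j$ by an edge when $\rho_{ji}\ne0$. By Theorem \ref{main}, $T(c)$ is strongly irreducible if and only if this graph is connected. The graph and the products $\prod\rho_{ji}^{\pm1}$ around its cycles, with signs given by the direction of travel, form a complete set of similarity invariants.

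For instance, take the weights $\lambda,\lambda+2,\lambda+3$. Then $0\prec1$, the arrows are $1\to2$ and $0\to2$, and \eqref{rec} gives $\rho_{21}=c_{21}$ and $\rho_{20}=c_{20}+c_{21}c_{10}$. So $T(c)$ is strongly irreducible if and only if
\[
c_{21}\,(c_{20}+c_{21}c_{10})\neq0 .
\]
Thus, when the gaps are unequal, the weights alone do not decide strong irreducibility, even if all the coefficients are non-zero.

\subsection{\sf Asymptotically homogeneous atoms}
Say that an atomic space, not necessarily radial, has \emph{asymptotic weight} $\lambda>0$ if $(1-|w|^2)^\lambda h(w)$ has a finite positive limit as $|w|\to1$.

\begin{prop}\label{asym}
\leavevmode
\begin{enumerate}
\item Let $\cH_i$ have asymptotic weight $\lambda_i$, where $0<\lambda_{i+1}-\lambda_i<2$. Then two operators $T(c)$ and $T(\wt c)$ with these atoms are similar if and only if $\wt c_{ji}=A_jc_{ji}A_i^{-1}$ for some isomorphisms $A_i:V_i\to\wt V_i$.
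\item For any $\lambda_1>\lambda_0>0$, however large the difference, there is a strongly irreducible $T(c)\in B_2(\D)$ whose atoms are radial and have asymptotic weights $\lambda_0$ and $\lambda_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider one atomic space of asymptotic weight $\lambda$, with the norm scaled so that the limit is $1$. Put $\psi_w=\varphi_{-w}$ and $R_wf=(\psi_w')^{\lambda/2}\,(f\circ\psi_w)$. Give the range of $R_w$ the norm that makes $R_w$ unitary, and let $K_w$ be its kernel. As $|w|\to1$,
\[
(1-|z|^2)^\lambda K_w(z,z)=(1-|\psi_w(z)|^2)^\lambda\,h(\psi_w(z))\longrightarrow1
\]
locally uniformly in $z$. By the Cauchy-Schwarz inequality the $K_w$ form a normal family, and a kernel is determined by its values on the diagonal. So $K_w(z,u)\to(1-z\bar u)^{-\lambda}$ locally uniformly. For fixed $m$, the Gram matrices of the functionals $g\mapsto g^{(k)}(0)$, $k\le m$, therefore converge to an invertible matrix. Hence, for $|w|$ near $1$, there is $f_w$ with $\|f_w\|\le C$ and $R_wf_w=z^m+O(z^{m+1})$. This means that
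\[
f_w^{(k)}(w)=0\quad(k<m),\qquad|f_w^{(m)}(w)|=m!\,(1-|w|^2)^{-m-\lambda/2}.
\]

Let $X$ be bounded with $XT(c)^*=T(\wt c)^*X$. By Lemma \ref{int} it is a differential operator. If $X_{ji}$ is non-zero of order $m$, then applying it to the functions $f_w$ shows that its leading coefficient is $O(\delta^{m+(\lambda_i-\lambda_j)/2})$. By the maximum principle, $2m\le\lambda_j-\lambda_i$. Thus $X$ is lower triangular, its diagonal blocks have order zero, and $X_{ji}$ has order at most $j-i-1$ for $i<j$. Comparing the coefficients of $\partial^{j-i-1}$ in the $(j,i)$ block of the intertwining relation, we get
\[
X_{jj}(z)\,c_{ji}=\wt c_{ji}\,X_{ii}(z).
\]
If $X$ is invertible, its inverse has the same form, so the matrices $A_i=X_{ii}(0)$ are invertible. The converse is clear.

(2) Let $\Lambda=\lambda_1-\lambda_0$ and $\cH_0=\A{\lambda_0}$. With $y_k$ as in \eqref{y}, let $\cH_1$ be the space in which the monomials form an orthogonal basis with $\|z^k\|^2=e^{\Lambda y_k}\|z^k\|^2_{\A{\lambda_1}}$. The ratios of consecutive norms tend to $1$, so $\cH_1$ is an atomic space. The kernel coefficients have been decreased, and only where $|k-4^p|<2^p$ for some $p$. Hence
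\[
0\le1-(1-|w|^2)^{\lambda_1}h_1(w)\le C\sum_{p\ge1}2^{-p}\big(4^p\delta(w)\big)^{\lambda_1}e^{-4^p\delta(w)} .
\]
The right side tends to $0$ as $|w|\to1$, by dominated convergence. So $\cH_1$ has asymptotic weight $\lambda_1$.

On the other hand, $\|z^k\|^2_{\cH_1}/\|z^k\|^2_{\cH_0}\asymp(k+1)^{-\Lambda(1-\tau(k))}$. This ratio is bounded, and it is bounded below along $k=4^p$. By Lemma \ref{order}, $0\to1$ is an arrow. Taking $V_0=V_1=\C$ and $c_{10}=1$, we obtain a strongly irreducible operator by Theorem \ref{main}.
\end{proof}

\subsection{\sf The question of Halmos}
Halmos \cite{H} asked whether every polynomially bounded operator is similar to a contraction. The answer is negative in general \cite{P}, and affirmative for the operators of \cite{JJM}. It remains affirmative for arbitrary weights, multiplicities and holomorphic coefficients.

\begin{cor}
Let $T\in\cD_n$ have homogeneous atoms, or atoms of Bergman type. If $T$ is power bounded, then it is similar to a contraction.
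\end{cor}

\begin{proof}
The expansion $\varphi_w(T)=-w+(1-|w|^2)\sum_{k\ge1}\bar w^{k-1}T^k$ shows that $T$ is M\"obius bounded. By Theorem \ref{split} it is similar to the direct sum of its atoms, so each atom that occurs is power bounded. An atom of Bergman type is a contraction in an equivalent Hilbert norm. A power bounded homogeneous atom has weight at least $1$, since $\|z^p\|^2\asymp(p+1)^{1-\lambda}$, and it is then a contraction.
\end{proof}

\end{document}
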